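\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PA}{{\rm PA}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\Con}{{\rm Con}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Etree}{E_{\rm tree}}
\newcommand{\Ecof}{E^{\rm cof}}

\title[The complexity of finitely generated models]{The Borel complexity of finitely generated models of arithmetic or set theory depends on the theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pointwise-definable models are classified by their theories. Allowing one parameter in the definitions gives the finitely generated models, whose isomorphism problem in arithmetic was placed by Coskey and Kossak between $E_0$ and the universal countable Borel equivalence relation. We prove that neither bound is attained for any completion of $\PA$ or of $\ZFC+V=\HOD$. Indeed, the problem is incomparable with the universal treeable relation. Furthermore, its complexity varies with the completion. For completions of $\ZFC+V=\HOD$, or of $\PA$ together with one true sentence, a Borel reduction of the problem for $T$ to the problem for $T'$ implies that every $\Sigma^0_1$ sentence of $T$ belongs to $T'$. There are consequently continuum many incomparable complexities. Among countable nonstandard models of this arithmetic theory with a common standard system, Borel reducibility between the classification problems for finitely generated cofinal extensions is exactly the end-extension relation, up to isomorphism. The method identifies the local statistics of invariant measures on types with those of the finite permutation systems that the model believes to exist, and then applies the undecidability theorem behind the refutation of the Aldous--Lyons conjecture.
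\end{abstract}

\maketitle

\section{Introduction}

A model of arithmetic or set theory is \emph{finitely generated} if there is one element from which all the others are definable. When no parameter is needed, it is \emph{pointwise definable}. Hamkins \cite{Ham22} proved that every countable model of Peano arithmetic $\PA$, and every countable model of $\ZFC+V=\HOD$, has pointwise-definable end extensions that are $\Sigma_m$-elementary for any prescribed $m$. Full elementarity is out of the question, since a pointwise-definable model has no proper elementary submodel. One parameter removes this obstacle: every countable model of $\PA$ has a finitely generated elementary end extension \cite[theorem~2.1.12]{KS06}.

How much does that parameter cost? Two pointwise-definable models are isomorphic just in case they have the same theory. A finitely generated model is likewise determined by the type of a generator, but it has many generators, and there may be no good way to select one.

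Borel reducibility makes the question precise. For equivalence relations $E$ and $E'$ on standard Borel spaces, $E\leq_B E'$ means that some Borel map $\varphi$ satisfies $x\mathrel{E}y\iff\varphi(x)\mathrel{E'}\varphi(y)$. Among the Borel equivalence relations with countable classes that admit no classification by real numbers, there is a least one, the relation $E_0$ of eventual agreement of binary sequences, and a greatest one, the universal relation $E_\infty$. Strictly between them lies the universal treeable relation $\Etree$; see \cite{JKL02}. Isomorphism of finitely generated groups, for example, is universal \cite{TV99}.

For a complete theory $T$, let $\cong_T$ be the isomorphism relation on its finitely generated models. Coskey and Kossak \cite{CK10} proved for every completion $T$ of $\PA$ that
$$E_0\ \leq_B\ {\cong_T}\ \leq_B\ E_\infty,$$
and left open where in this interval the relation lies. We show that it lies at neither end.

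\begin{maintheorem}\label{Main.1}
Let $T$ be any completion of $\PA$ or of $\ZFC+V=\HOD$.
\begin{enumerate}
\item The relation $\cong_T$ is not Borel reducible to $\Etree$, and hence not to $E_0$.
\item The relation $\Etree$ is not Borel reducible to $\cong_T$, and hence neither is $E_\infty$.
\end{enumerate}
\end{maintheorem}

Finitely generated models of arithmetic are thus strictly easier to classify than finitely generated groups. One would next like to identify the intermediate degree, expecting it to be the same for all $T$. The isomorphism problem for arbitrary countable models, after all, is Borel complete for every completion of $\PA$ \cite{CK10}. But there is no such common degree. In the following, $\theta$ is a particular true arithmetic sentence, provable in $\ZFC$, which is specified in section \ref{Section.Dependence}.

\begin{maintheorem}\label{Main.2}\
\begin{enumerate}
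\item Let each of $T$ and $T'$ be a completion of $\PA+\theta$ or of $\ZFC+V=\HOD$. If ${\cong_T}\leq_B{\cong_{T'}}$, then every $\Sigma^0_1$ sentence in $T$ is in $T'$.
\item Every consistent c.e.\ extension of either theory has continuum many completions $T$ whose relations $\cong_T$ are pairwise incomparable under Borel reducibility.
\end{enumerate}
\end{maintheorem}

The Borel degree of $\cong_T$ therefore determines which programs halt according to $T$. It determines, for instance, whether $T$ asserts $\Con(\ZFC)$.

For cofinal extensions we obtain an equivalence. Given a countable model $M$ of $\PA$, let $\Ecof_M$ be the problem of classifying, up to isomorphism over $M$, the cofinal elementary extensions generated over $M$ by one element. Recall that the \emph{standard system} of a nonstandard model consists of the traces on $\N$ of its definable sets.

\begin{maintheorem}\label{Main.3}
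Let $M$ and $N$ be countable nonstandard models of $\PA+\theta$ with the same standard system. Then $\Ecof_M\leq_B\Ecof_N$ if and only if $M$ is isomorphic to an initial segment of $N$.
\end{maintheorem}

All three theorems rest on one observation. In these theories, a local combinatorial problem on a definable graph has a definable solution as soon as its finite parts are solvable. A Borel reduction carries this solution back to a measurable approximate solution on the domain of the reduction, where there may be none. Main theorem \ref{Main.1}(2) applies this to a coloring problem. Main theorems \ref{Main.2} and \ref{Main.3} apply it to a flow problem, and they also use a deep theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV24,BCV25}, which we take as given.

The ingredients have antecedents elsewhere. Elek and Szab\'o \cite{ES05} characterized sofic groups by invariant measures defined on all subsets of a set, and theorem \ref{Theorem.Sofic} is a definable counterpart, adapted to Borel reductions. The duality between bounded flows and F\o lner sets appears in Block and Weinberger \cite{BW92}. The coloring problem is modeled on the forbidden-word constructions of \cite{RU06}, and the connection between measurable solutions of such problems and entropy is due to Bernshteyn \cite{Ber19}. Hjorth \cite{Hjo05} used profinite actions to separate treeable relations, and the first incomparable countable Borel equivalence relations were found by Adams and Kechris \cite{AK00}, using superrigidity.

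\section{Review of types and Borel reducibility}

Throughout, $M$ is a countable model of $\PA$ or of $\ZFC+V=\HOD$. Subsets of $M$ and functions on $M$ called \emph{definable} may use parameters, and \emph{$M$-finite} means finite in the sense of $M$. Both theories define a well-order of the universe whose proper initial segments are (coded by) sets, and so both have definable Skolem functions.

Let $S(M)$ be the compact metrizable space of complete $1$-types over $M$, viewed as ultrafilters on the definable sets. We identify definable sets with clopen subsets of $S(M)$. If $c$ is a definable function on $M$ with a standard finite range, then $c(p)$ denotes the value that $c$ takes on a set in $p$.

A \emph{definable injection} is a definable injective partial function $f$ on $M$. If its domain belongs to $p$, then $fp$ is the type $\{D\mid f^{-1}[D]\in p\}$. The map $p\mapsto fp$ is a homeomorphism between clopen sets. Define
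$$p\mathrel{E_M}q\quad\iff\quad fp=q\text{ for some definable injection }f.$$
This is a countable Borel equivalence relation.

Each type $p$ gives an elementary extension $M(a)$ generated over $M$ by a realization $a$, and two types give extensions isomorphic over $M$ exactly when they are $E_M$-equivalent. Indeed, if $M(a)=M(b)$, then $b=f(a)$ and $a=g(b)$ for definable functions $f$ and $g$, and $f$ is injective on $\{x\mid g(f(x))=x\}$. The converse is clear.

When $M$ is the pointwise-definable model of $T$, the relations $E_M$ and $\cong_T$ are Borel bireducible. In one direction, send a type to its Skolem term model. In the other, send a model with domain $\N$ to the type of its first generator. In arithmetic, $M(a)$ is a cofinal extension of $M$ just in case $a$ lies below an element of $M$. We accordingly take $\Ecof_M$ to be the restriction of $E_M$ to the \emph{bounded} types, those containing an interval $[0,b]$ with $b\in M$.

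A \emph{weak reduction} between countable Borel equivalence relations is a countable-to-one Borel map sending equivalent points to equivalent points. Borel reductions and inclusions of subrelations are weak reductions, and weak reductions compose. A \emph{p.m.p.}\ action is a Borel action preserving a probability measure on a standard Borel space. We say that an action weakly reduces to $E$ when its orbit equivalence relation does.

We need two facts about treeable relations. First, they include the orbit relations of free Borel actions of countable free groups, and they are closed under subrelations and downward under $\leq_B$ among countable Borel equivalence relations \cite[section~3]{JKL02}. Second, the orbit relation of a free p.m.p.\ action of an infinite group with property (T), such as $\SL_3(\Z)$, is not treeable \cite{AS90}.

\section{Definable solutions to local problems}

We begin with the definable form of the compactness theorem.

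\begin{lemma}\label{Lemma.Compactness}
Let $D$ be definable, let $\ell$ be standard, and suppose that a definable collection of $M$-finite partial $\ell$-colorings of $D$ is declared forbidden. Call a coloring admissible if it extends no forbidden one. If $M$ satisfies that every finite subset of $D$ has an admissible coloring, then $D$ has a definable admissible coloring.
\end{lemma}

\begin{proof}
Work in $M$. Say that a coloring of an initial segment of $D$ is \emph{viable} if for every finite $A\subseteq D$ it agrees on their common domain with some admissible coloring of $A$. The empty coloring is viable, and in set theory viability passes to unions at limit stages. A viable coloring has a viable extension to the next point. Otherwise each of the $\ell$ extensions would fail on some finite set, and the given coloring would fail on the union of these sets together with the new point. So we may color $D$ by recursion, always using the least color that preserves viability.
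\end{proof}

One consequence is the case of Ehrenfeucht's lemma \cite{Ehr73} that we require; for set theory see also \cite{FGH18}.

\begin{lemma}\label{Lemma.Ehrenfeucht}
If $f$ is a definable injection whose domain belongs to $p$, then $fp=p$ if and only if $\{a\mid f(a)=a\}\in p$.
\end{lemma}

\begin{proof}
The graph joining $a$ to $f(a)$ whenever these differ has degree at most $2$, and so by lemma \ref{Lemma.Compactness} it has a definable proper $3$-coloring. Some color class $C$ belongs to $p$. If $fp=p$, then $C\cap f^{-1}[C]\in p$, and this set consists of fixed points. The converse is immediate.
\end{proof}

Let $\F_k$ be the free group on $s_1,\ldots,s_k$, and let $B_r$ be the set of reduced words of length at most $r$. Given definable injections $f_1,\ldots,f_k$ and a reduced word $w$, write $f_w$ for the corresponding composition of the $f_i$ and their inverses. The next lemma says that any action reducing to $E_M$ is, up to a small error, given by definable injections.

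\begin{lemma}\label{Lemma.Tracking}
Suppose that a p.m.p.\ action of $\F_k$ on $(X,\mu)$ weakly reduces to $E_M$. Then there is an injective Borel map $\varphi:X\to S(M)$ with the following property. For every $r$ and $\varepsilon>0$ there are definable injections $f_1,\ldots,f_k$ such that all $x$ outside a set of measure at most $\varepsilon$ satisfy
\begin{equation}\label{Eq.Tracking}
f_w\,\varphi(x)\text{ is defined and equal to }\varphi(wx),\qquad\text{for all }w\in B_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a weak reduction. By the Lusin--Novikov theorem, $X$ is partitioned into Borel sets $Y_n$ on each of which $\psi$ is injective. For $x\in Y_n$, let $\varphi(x)$ be the image of $\psi(x)$ under $a\mapsto\langle n,a\rangle$. Then $\varphi$ is an injective weak reduction.

Fix a generator $s_i$ and let $\delta=\varepsilon/(k|B_r|)$. Enumerate the definable injections as $g_0,g_1,\ldots$, and let $X_j$ be the Borel set of $x$ for which $j$ is least with $g_j\varphi(x)=\varphi(s_ix)$. These sets partition $X$. By regularity of the measure $\varphi_*\mu$, there are finitely many compact sets $K_j\subseteq\varphi[X_j]$ of total measure greater than $1-\delta$. Since $\varphi$ is injective, the $K_j$ are pairwise disjoint, and so are the compact sets $g_jK_j\subseteq\varphi[s_iX_j]$. Choose pairwise disjoint clopen sets $C_j\supseteq K_j$ and pairwise disjoint clopen sets $D_j\supseteq g_jK_j$. The union $f_i$ of the restrictions of $g_j$ to $C_j\cap g_j^{-1}[D_j]$ is a definable injection, and $f_i\varphi(x)=\varphi(s_ix)$ outside a set $Z_i$ of measure less than $\delta$.

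If $vx\notin Z_i$ for all $v\in B_r$ and all $i$, then \eqref{Eq.Tracking} follows by induction on the length of $w$. The remaining points have measure at most $k|B_r|\delta=\varepsilon$.
\end{proof}

\section{The classification problem is not universal}

We shall define a coloring that no finite system can imitate along a long path, and then exhibit an action in which every measurable coloring is so imitated. The finite step is proved by Rosenfeld's counting method \cite{Ros20}.

\begin{lemma}[$\PA$]\label{Lemma.Counting}
For each $n\geq1$, let $W_n$ be a set of at most $8^n$ sequences of length $n$ from a set of $96$ colors. Every finite graph of degree at most $4$ has a vertex coloring in which no simple path $v_1,\ldots,v_n$ has its sequence of colors in $W_n$.
\end{lemma}

\begin{proof}
For a set $A$ of vertices, let $t(A)$ count the colorings of the induced subgraph on $A$ that are admissible in this sense, so that $t(\varnothing)=1$. We show by induction on $|A|$ that $t(A)\geq64\,t(A-\{v\})$ for $v\in A$.

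Put $t=t(A-\{v\})$. The admissible colorings of $A-\{v\}$ have $96t$ extensions to $A$. An inadmissible extension has a forbidden sequence on some path $P$ through $v$, say with $n$ vertices. It is determined by $P$, that sequence, and an admissible coloring of $A-P$. There are at most $n4^{n-1}$ such paths, and the induction hypothesis gives $t(A-P)\leq64^{1-n}t$. The number of inadmissible extensions is therefore at most
$$\sum_{1\leq n\leq|A|}n4^{n-1}\,8^n\,64^{1-n}\,t\ =\ 8t\sum_{1\leq n\leq|A|}n2^{1-n}\ \leq\ 32t.$$
At least $64t$ extensions remain.
\end{proof}

Choose a decreasing sequence of finite-index normal subgroups $H_j$ of $\F_2$ with trivial intersection. Then $\F_2$ acts freely by translation on the compact group $X=\varprojlim\F_2/H_j$, preserving Haar measure $\mu$.

\begin{theorem}\label{Theorem.Profinite}
This action does not weakly reduce to $E_M$.
\end{theorem}

\begin{proof}
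Suppose that it does. Take $\varphi,f_1,f_2$ from lemma \ref{Lemma.Tracking} with $r=1$ and $\varepsilon=1/10$. Let $G$ be the definable graph on $M$ joining $a$ to $f_i(a)$ whenever this is defined and different from $a$. It has degree at most $4$.

Fix a primitive recursive list $\tau_1,\tau_2,\ldots$ of all finite $\F_2$-sets equipped with a $96$-coloring and a base point, up to isomorphism. Let $W_n$ consist of the color sequences of the $n$-vertex walks in some $\tau_i$ with $i\leq n$, starting at the base point and applying a generator or its inverse at each step. Provably $|W_n|\leq n4^{n-1}\leq8^n$. By lemmas \ref{Lemma.Counting} and \ref{Lemma.Compactness}, there is a definable $96$-coloring $c$ of $M$ such that no simple path in $G$ has its color sequence in any $W_n$.

The function $x\mapsto c(\varphi(x))$ is Borel on $X$. Outside a set of measure $1/10$, it therefore agrees with a coloring $c_0$ that factors through some finite quotient $\F_2/H_j$. Let $Y$ be the set of points where the two colorings agree and \eqref{Eq.Tracking} holds. Then $\mu(Y)\geq4/5$.

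Consider the graph on $Y$ joining $x$ to those of its four neighbors $s_i^{\pm1}x$ that lie in $Y$. It is acyclic, since the action is free, and the integral of its degree is at least $4(2\mu(Y)-1)\geq12/5$. A finite tree has average degree less than $2$. If all components were finite, then by invariance of $\mu$ the integral would be at most $2$. So some component is infinite, and the graph has arbitrarily long simple paths.

Take such a path $x_1,\ldots,x_n$, with $n$ so large that $(\F_2/H_j,c_0)$ appears among $\tau_1,\ldots,\tau_n$ with each choice of base point. Then
$$\langle c(\varphi(x_1)),\ldots,c(\varphi(x_n))\rangle\in W_n.$$
Write $x_i=w_ix_1$. Applying \eqref{Eq.Tracking} at each step gives $f_{w_i}\varphi(x_1)=\varphi(x_i)$, and these $n$ types are distinct. The type $\varphi(x_1)$ thus asserts of its variable $a$ that the points $f_{w_i}(a)$ form a simple path in $G$ with the displayed color sequence. Some element of $M$ satisfies this formula, contrary to the choice of $c$.
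\end{proof}

The orbit relation of this action is treeable, and so it reduces to $\Etree$. It follows that $\Etree$ does not even weakly reduce to $E_M$. This proves main theorem \ref{Main.1}(2).

\section{Invariant measures on types}

We now determine exactly which local statistics occur in the actions that do reduce to $E_M$. An \emph{invariant random subgroup} of $\F_k$ is a conjugation-invariant Borel probability measure on the compact space of subgroups of $\F_k$. Every p.m.p.\ action provides one, its \emph{stabilizer distribution}, namely the law of $\Stab(x)$.

A \emph{test} is an integer-valued function $h$ on the subsets of some $B_r$, where $r\geq1$. For a subgroup $H$, write $h(H)$ for $h(H\cap B_r)$. For a nonempty finite $\F_k$-set $A$, let
$$\bar h(A)=\frac1{|A|}\sum_{a\in A}h(\Stab(a)).$$
Tests are standard finite objects, but $M$ can evaluate $\bar h(A)$ on any $M$-finite set with $k$ coded permutations. Say that $h$ is \emph{nonpositive in $M$} if $M$ satisfies the $\Pi^0_1$ sentence asserting that $\bar h(A)\leq0$ for all nonempty finite $\F_k$-sets $A$. An invariant random subgroup $\nu$ is \emph{$M$-sofic} if $\int h\,d\nu\leq0$ for every test $h$ that is nonpositive in $M$.

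By the Hahn--Banach theorem, the $\N$-sofic invariant random subgroups are the weak limits of stabilizer distributions of finite actions, usually called \emph{co-sofic}.

\begin{theorem}\label{Theorem.Sofic}
An invariant random subgroup of $\F_k$ is the stabilizer distribution of a p.m.p.\ action weakly reducing to $E_M$ if and only if it is $M$-sofic.
\end{theorem}

\begin{proof}
Suppose first that an action on $(X,\mu)$ weakly reduces to $E_M$. Let $h$ be a test on $B_r$ that is nonpositive in $M$, with $|h|\leq m$, and put $C=2m|B_r|$. Given $\varepsilon>0$, take $\varphi,f_1,\ldots,f_k$ from lemma \ref{Lemma.Tracking}. Form the definable directed graph on $M$ with an edge $(a,i)$ from $a$ to $f_i(a)$ whenever this is defined. Let
$$d(a)=\begin{cases}
h(\{w\in B_r\mid f_w(a)=a\})&\text{if $f_w(a)$ is defined for all $w\in B_r$,}\\
-m&\text{otherwise.}
\end{cases}$$

\textbf{A boundary inequality.} Work in $M$. For a finite set $A$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. We claim that
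\begin{equation}\label{Eq.Boundary}
\sum_{a\in A}d(a)\ \leq\ C\,|\partial A|.
\end{equation}
Extend each partial injection $f_i\cap(A\times A)$ to a permutation of $A$. For the resulting action, nonpositivity gives $\sum_{a\in A}h(\Stab(a))\leq0$.

Compare the two sums term by term. If some $f_w(a)$ with $w\in B_r$ is undefined, then $d(a)=-m\leq h(\Stab(a))$. If they are all defined and lie in $A$, then $d(a)=h(\Stab(a))$. In the remaining case, $f_v(a)$ is the inner endpoint of an edge in $\partial A$ for some $v\in B_r$. That edge and $v$ determine $a$. So there are at most $|B_r||\partial A|$ such points, and at each of them the terms differ by at most $2m$. This proves \eqref{Eq.Boundary}.

\textbf{A definable flow.} We seek integers $u_i(a)\in[-C,C]$ on the edges $(a,i)$ such that
\begin{equation}\label{Eq.Flow}
d(a)\ \leq\ \sum_{i=1}^k\bigl(u_i(a)-u_i(f_i^{-1}(a))\bigr)
\end{equation}
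at every vertex, where missing edges contribute zero.

Still in $M$, fix a finite set $A$. Build a network from the edges meeting $A$, each with capacity $C$ in either direction, and merge the vertices outside $A$ into a sink. For $a\in A$ with $d(a)>0$, add an edge of capacity $d(a)$ from a new source to $a$. For $a\in A$ with $d(a)<0$, add an edge of capacity $-d(a)$ from $a$ to the sink. A cut with $A'\subseteq A$ on the source side has capacity
$$\sum_{a\in A}\max(d(a),0)\ -\ \sum_{a\in A'}d(a)\ +\ C|\partial A'|.$$
By \eqref{Eq.Boundary} and the max-flow min-cut theorem, which is provable in $\PA$, there is an integer flow saturating all the source edges. It satisfies \eqref{Eq.Flow} at every point of $A$.

Each instance of \eqref{Eq.Flow} concerns at most $2k$ edges, and so lemma \ref{Lemma.Compactness} provides definable functions $u_i$ satisfying all instances at once. Set $u_i(a)=0$ when $f_i(a)$ is undefined.

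\textbf{Integration.} Let $U_i(x)=u_i(\varphi(x))$, and suppose that $x$ satisfies \eqref{Eq.Tracking}. For $w\in B_r$, lemma \ref{Lemma.Ehrenfeucht} and the injectivity of $\varphi$ show that $\{a\mid f_w(a)=a\}$ belongs to $\varphi(x)$ if and only if $wx=x$. Thus $d(\varphi(x))=h(\Stab(x))$, and \eqref{Eq.Flow} gives
$$h(\Stab(x))\ \leq\ \sum_{i=1}^k\bigl(U_i(x)-U_i(s_i^{-1}x)\bigr).$$
The right side has integral zero over $X$, since $\mu$ is invariant. On the exceptional set the two sides differ by at most $m+2kC$. Therefore
$$\int h(\Stab(x))\,d\mu\ \leq\ (m+2kC)\,\varepsilon.$$
Since $C$ does not depend on $\varepsilon$, the integral is at most zero. So the stabilizer distribution is $M$-sofic.

\textbf{The converse.} Let $A^*$ be the disjoint union, formed in $M$, of all nonempty finite $\F_k$-sets of natural numbers. The group acts on $A^*$ by definable permutations, and hence continuously on the corresponding clopen subset of $S(M)$, with each orbit contained in an $E_M$-class. By lemma \ref{Lemma.Ehrenfeucht}, the map $p\mapsto\Stab(p)$ is continuous. The stabilizer distributions of the invariant probability measures for this action therefore form a compact convex set $K$. It suffices to show that $K$ contains every $M$-sofic $\nu$.

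Each $M$-finite piece $A$ of the union determines an invariant Borel probability measure $\mu_A$, which assigns to a definable set $D$ the standard part of $|D\cap A|/|A|$. By lemma \ref{Lemma.Ehrenfeucht}, its stabilizer distribution $\nu_A\in K$ satisfies
\begin{equation}\label{Eq.Counting}
\int h\,d\nu_A=\text{the standard part of }\bar h(A)
\end{equation}
for every test $h$.

If $\nu\notin K$, then a continuous function strictly separates $\nu$ from $K$. Subtracting a constant, approximating by a rational locally constant function, and clearing denominators, we find a test $h$ with $\int h\,d\nu>0$ and $\int h\,d\nu'<0$ for all $\nu'\in K$. By \eqref{Eq.Counting}, this test is nonpositive in $M$. So $\nu$ is not $M$-sofic.
\end{proof}

\begin{corollary}\label{Corollary.Nontreeable}
The relation $E_M$ is not treeable.
\end{corollary}

\begin{proof}
Write $\SL_3(\Z)=\F_k/H$. For any test $h$, the translation action on $A=\SL_3(\Z/n\Z)$ has $\bar h(A)=h(H)$ for all sufficiently large $n$. These standard finite actions exist in $M$, and so the point mass at $H$ is $M$-sofic. By the last part of the preceding proof, there is an invariant measure on $S(M)$ for which almost every type has stabilizer $H$. The types with this stabilizer carry a free p.m.p.\ action of $\SL_3(\Z)$, whose orbit relation is a nontreeable subrelation of $E_M$.
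\end{proof}

This completes the proof of main theorem \ref{Main.1}.

\section{The complexity depends on the theory}\label{Section.Dependence}

A nonstandard model may contain a finite permutation system whose statistics are far from those of any genuinely finite one. That this happens, and happens for every false $\Sigma^0_1$ sentence that the model believes, will follow from the undecidability theorem used to refute the Aldous--Lyons conjecture.

\begin{theorem}[Bowen, Chapman, Lubotzky, Vidick \cite{BCLV24}; Bowen, Chapman, Vidick \cite{BCV25}]\label{Theorem.BCLV}
There is an algorithm assigning to each Turing machine $e$ a number $k$ and a test $h_e$ for $\F_k$ with the following properties.
\begin{enumerate}
\item If $e$ halts, then $\bar h_e(A)\geq1$ for some nonempty finite $\F_k$-set $A$.
\item If $e$ does not halt, then $\bar h_e(A)\leq0$ for every such $A$.
\end{enumerate}
\end{theorem}

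We have changed the normalization. Those articles compute from $e$ a subgroup test and a rational $\lambda>0$, such that some finite action passes the test with probability $1$ if $e$ halts, while otherwise every finite action passes with probability at most $1-\lambda$. The probability $v(H)$ that a subgroup $H$ passes is rational and depends on only finitely many words. Our $h_e$ is $v-(1-\lambda)$ multiplied by a common denominator that is at least $1/\lambda$.

Let $\theta$ be the arithmetic sentence expressing theorem \ref{Theorem.BCLV} for this algorithm. It is true, and as a theorem of $\ZFC$ it holds in every model of $\ZFC$. We expect that $\PA$ already proves $\theta$, but we have not verified this, and so we retain it as a hypothesis for models of arithmetic.

\begin{theorem}\label{Theorem.Sigma1}
Let $M$ and $N$ each be a countable model of $\PA+\theta$ or of $\ZFC+V=\HOD$. The following are equivalent.
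\begin{enumerate}
\item Every $\Sigma^0_1$ sentence true in $M$ is true in $N$.
\item For every $k$, every $M$-sofic invariant random subgroup of $\F_k$ is $N$-sofic.
\item For every $k$ and every nonempty $M$-finite $\F_k$-set $A$, the distribution $\nu_A$ is $N$-sofic.
\end{enumerate}
These conditions hold whenever $E_M$ weakly reduces to $E_N$. If $M$ is a model of arithmetic, it suffices that $\Ecof_M$ weakly reduce to $E_N$.
\end{theorem}

\begin{proof}
Nonpositivity of a test is a $\Pi^0_1$ assertion. Under (1), a test nonpositive in $N$ is therefore nonpositive in $M$, which gives (2). And (2) implies (3), since $\nu_A$ is $M$-sofic by \eqref{Eq.Counting}.

Assume (3). Let $\sigma$ be a $\Sigma^0_1$ sentence true in $M$, and let $e$ be the standard machine that searches for a witness to $\sigma$. Both models compute the standard test $h_e$ correctly. Since $e$ halts in $M$ and $M\models\theta$, there is an $M$-finite $A$ with $\bar h_e(A)\geq1$. Thus $\int h_e\,d\nu_A\geq1$. Since $\nu_A$ is $N$-sofic, $h_e$ cannot be nonpositive in $N$. Because $N\models\theta$, it follows that $e$ halts in $N$, and so $N\models\sigma$.

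Finally, $\nu_A$ is the stabilizer distribution of the action on the types containing $A$, with measure $\mu_A$. Its orbit relation is a subrelation of $E_M$, and in arithmetic it is a subrelation of $\Ecof_M$, since $A$ is bounded. Either of the stated weak reductions therefore weakly reduces this action to $E_N$. Theorem \ref{Theorem.Sofic}, applied to $N$, now gives (3).
\end{proof}

\begin{proof}[Proof of main theorem \ref{Main.2}]
For statement (1), apply theorem \ref{Theorem.Sigma1} to the pointwise-definable models of $T$ and $T'$.

For statement (2), let $U$ be the given consistent c.e.\ theory. By Mostowski's theorem \cite{Mos61}, there is a $\Sigma^0_1$ formula $\sigma(x)$ such that
$$U+\{\sigma(n)\mid n\in I\}+\{\neg\sigma(n)\mid n\notin I\}$$
is consistent for every $I\subseteq\N$. Let $T_I$ be a completion of this theory. By statement (1), a reduction of $\cong_{T_I}$ to $\cong_{T_J}$ implies $I\subseteq J$. Now let $I$ range over continuum many sets, none of which includes another.
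\end{proof}

\section{Application to end-extensional potentialism}

In arithmetic potentialism \cite{Ham18}, the possible worlds are models of $\PA$, and a world accesses its end extensions. We can now recognize this accessibility relation in terms of Borel reducibility.

We use Friedman's embedding theorem \cite{Fri73}, in the form found in \cite[chapter~12]{Kay91}. For countable nonstandard models $M$ and $N$ of $\PA$, it states that $M$ is isomorphic to an initial segment of $N$ if and only if the models have the same standard system and every $\Sigma^0_1$ sentence true in $M$ is true in $N$.

\begin{proof}[Proof of main theorem \ref{Main.3}]
If $\Ecof_M\leq_B\Ecof_N$, then theorem \ref{Theorem.Sigma1} shows that every $\Sigma^0_1$ sentence true in $M$ is true in $N$. Friedman's theorem provides the embedding.

Conversely, suppose that $N$ is an end extension of $M$, and let $b\in M$. In either model, a definable subset of $[0,b]$ or partial injection of $[0,b]$ has a code bounded by a fixed exponential expression in $b$. These objects are therefore the same in the two models. Every bounded type $p$ over $M$ consequently determines a unique bounded type $p^N$ over $N$ containing the same $M$-finite sets. The map $p\mapsto p^N$ is continuous on the types containing any given $[0,b]$, and so it is Borel.

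If $p$ and $q$ both contain $[0,b]$, then they are equivalent just in case some coded partial injection of $[0,b]$ carries one to the other, since any witness $f$ may be restricted to $[0,b]\cap f^{-1}\bigl[[0,b]\bigr]$. The same holds for $p^N$ and $q^N$, with the same partial injections. So $p\mapsto p^N$ is a Borel reduction.
\end{proof}

Combining this with the universal algorithm and Hamkins's extension theorem, we find the whole tree of finite sequences represented by pointwise-definable models.

\begin{corollary}
There are pointwise-definable models $M_s$ of $\PA$, for $s\in\N^{<\N}$, such that the following are equivalent for all $s$ and $t$.
\begin{enumerate}
\item The sequence $s$ is an initial segment of $t$.
\item The model $M_s$ is isomorphic to an initial segment of $M_t$.
\item $\Ecof_{M_s}\leq_B\Ecof_{M_t}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Woodin's universal algorithm \cite{Woo11} for the theory $\PA+\theta$, as formulated in \cite{Ham22}, enumerates a provably finite sequence that is empty in $\N$. In any model of that theory, every finite extension of its output is the exact output in some end extension satisfying the theory. When the given model is countable, the extension may be taken countable.

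Start with a countable nonstandard elementary extension of $\N$. By \cite{Ham22}, it has a pointwise-definable end extension $M_\varnothing\models\PA$ that is sufficiently elementary to preserve $\theta$ and the output. Given $M_s$ with output $s$, pass to a countable end extension satisfying $\PA+\theta$ with output $s{}^\frown n$, and then in the same way to a pointwise-definable end extension $M_{s^\frown n}$.

By construction, (1) implies (2). All the models have the same standard system, and so (2) implies (3) by main theorem \ref{Main.3}. Finally, the assertion that the output begins with $s$ is $\Sigma^0_1$, and so (3) implies (1) by theorem \ref{Theorem.Sigma1}.
\end{proof}

\section{Philosophical discussion}

It is tempting to regard the false $\Sigma^0_1$ beliefs of a nonstandard model as having significance only inside that model. The supposed halting computation is not really finite, and the supposed proof of a contradiction is not really a proof. Yet each such belief has a consequence in ordinary measurable dynamics. It produces a genuine measure-preserving action, inside the classification problem for the extensions of the model, which cannot be reduced to the corresponding problem for any model of $\theta$ that lacks the belief.

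This gives a mathematical content to the branching of arithmetic potentialism. When the universal algorithm announces different numbers in two end extensions, the resulting worlds differ by more than an artificial self-referential statement. Their finitely generated extensions pose classification problems of incomparable difficulty.

Two questions remain. Our measure-theoretic invariant sees exactly the $\Sigma^0_1$ part of a theory, and we do not know whether the Borel degree of $\cong_T$ sees more. Nor do we know whether the Borel degree of $\Ecof_M$ depends on the standard system of $M$, the one further invariant that appears in Friedman's theorem.

\end{document}
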